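\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\law}{law}
\def\qed{\quad\rule{0.5em}{2ex}}

\begin{document}

\title{Cautious risk measures and one-sided chain rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among law-invariant convex risk measures, only the entropic ones are time consistent. Dually, only multiples of relative entropy obey the chain rule.
We determine all risk measures and divergences that satisfy either half of these identities, a problem left unresolved by Lacker (2018a).
Acceptance consistent risk measures are exactly the suprema of certainty equivalents over translation-invariant sets of convex loss functions. The coherent ones are the expectiles and the essential supremum.
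Rejection consistent risk measures are exactly those whose divergence is a supremum of $f$-divergences over a dilation-invariant set.
No continuity is assumed, and we answer Lacker's question of whether the duality between consistency and chain rules holds without his regularity condition.
The method also gives the optimal constant, approximately $2.964$, in Jayram's chain rule for the squared Hellinger distance.
\end{abstract}

\section{Introduction}
A capital requirement is usually computed from the distribution of a loss, and it is computed again when news arrives.
These two practices are hard to reconcile.
If the requirement today must equal the requirement for holding tomorrow's requirement, then a law-invariant convex risk measure must be entropic, with the mean and the essential supremum as limiting cases (Kupper and Schachermayer 2009).
Two periods already force this conclusion (Beiglb\"ock et al.\ 2026).
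A regulator, however, may need only an inequality, such as a guarantee that evaluating a loss in stages never understates it.
We ask which risk measures give a guarantee of this kind.

The question has an information-theoretic form.
Lacker (2018a) shows that law-invariant convex risk measures correspond one-to-one to divergences between probability measures.
He relates the two halves of time consistency, called acceptance and rejection consistency, to the two halves of the chain rule for relative entropy.
A one-sided chain rule is what is needed to tensorize concentration inequalities (Lacker 2018b), so he looks for divergences that satisfy one.
He reformulates the property in terms of acceptance sets and examines two parametric families, but finds few examples beyond relative entropy (see also Lacker 2020, Appendix B).
The two classes were left undetermined.
Moreover, his equivalence between consistency and chain rules requires a regularity condition, and he leaves open whether it can be dropped.

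Our approach comes from social choice.
Miyagishima and Nakamura (2026) extend Harsanyi's aggregation theorem to nonlinear social preferences that satisfy Negative Certainty Independence (NCI; Dillenberger 2010).
They pass to the largest subrelation that satisfies Independence.
Under NCI this subrelation determines the preference as an envelope of expected utilities.
Since the Pareto principle is preserved by mixing, it restricts every member of the envelope separately.
Acceptance consistency turns out to be NCI, and we follow the same plan with the convex order in the place of the Pareto principle.

The first result describes all acceptance consistent risk measures.
Take any set of strictly increasing convex loss functions, and evaluate a loss by its highest certainty equivalent over this set and over all levels of background wealth.
This always gives an acceptance consistent risk measure, and there are no others.
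Under positive homogeneity the class reduces to the expectiles and the essential supremum.

The second result describes all rejection consistent risk measures.
Here we run the argument on the dual side, where the lotteries are distributions of likelihood ratios and translations become dilations.
The divergences that result are the suprema of $f$-divergences over dilation-invariant sets.
This step needs the equivalence between consistency and chain rules in full generality. We prove it, which answers Lacker's question affirmatively.

The third result is quantitative.
The squared Hellinger distance satisfies a chain rule only up to a constant factor.
The smallest constant known to us, approximately $3.463$, comes from Jayram (2009).
The second result suggests the form that an optimal proof should take, and we use it to find the optimal constant, approximately $2.964$.

Sections 2 and 3 set out the model and the axioms.
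Sections 4, 5, and 6 present the three results, and Section 7 concludes.
Appendix A establishes the duality, Appendix B gives the remaining proofs, and Appendix C separates the axioms by examples.

\section{The Model}
Let $\Omega=(0,1)$ carry Lebesgue measure, and interpret $X\in L^\infty(\Omega)$ as a loss.
Throughout, a {\it risk measure} is a monotone, convex, law-invariant map $\rho:L^\infty(\Omega)\to\R$ that satisfies $\rho(0)=0$ and is cash additive: $\rho(X+m)=\rho(X)+m$ for $m\in\R$.

Let $\Delta$ be the set of laws on $\R$ with bounded support, called lotteries, and let $\delta(x)$ be the point mass at $x$.
A law is {\it simple} if its support is finite.
We write $\rho(p)=\rho(X)$ when $X$ has law $p$.
For a sub-$\sigma$-field $\G$, the random variable $\rho(X\mid\G)$ is obtained by applying $\rho$ to the conditional law of $X$ given $\G$.

For a Polish space $S$, let $\mathcal P(S)$ be the set of Borel probability measures on $S$.
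For $\mu\in\mathcal P(S)$ and a bounded Borel function $\varphi$, put $\rho_\mu(\varphi)=\rho(\mu\circ\varphi^{-1})$.
The {\it divergence} of $\rho$ is
\begin{align}
\alpha(\nu\mid\mu)=\sup_{\varphi}\left\{\int\varphi\,d\nu-\rho_\mu(\varphi)\right\},\qquad \nu,\mu\in\mathcal P(S),\label{alpha}
\end{align}
where $\varphi$ ranges over bounded Borel functions.
For instance, the divergence of $\log\E e^X$ is relative entropy.

We use four published facts.
\begin{description}
\item[(F1)] Every risk measure has the Fatou property: if uniformly bounded $X_k$ converge almost surely to $X$, then $\rho(X)\le\liminf_k\rho(X_k)$ (Jouini et al.\ 2006, Theorem 2.1). Hence $\rho$ is weakly lower semicontinuous, and so Borel, on the laws carried by a fixed compact interval.
\item[(F2)] Every risk measure is monotone in the increasing convex order. In particular, $\rho(\E[X\mid\G])\le\rho(X)$ and $\E X\le\rho(X)$ (F\"ollmer and Schied 2011, Corollary 4.65).
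\item[(F3)] On any probability space, let $R$ be a monotone, convex, cash-additive functional on $L^\infty$ with the Fatou property. Then $R(X)=\sup_Z\{\E[ZX]-R^*(Z)\}$, where $Z$ ranges over probability densities and $R^*(Z)=\sup_X\{\E[ZX]-R(X)\}$ (F\"ollmer and Schied 2011, Theorem 4.33).
\item[(F4)] A $[0,\infty]$-valued functional $\alpha$, defined on pairs of probability measures on every Polish space, is the divergence of a unique risk measure if and only if it has the following properties. It vanishes when $\nu=\mu$. It is infinite unless $\nu\ll\mu$. It is convex and lower semicontinuous in $\nu$ for total variation. It does not increase when one Markov kernel is applied to both arguments (Lacker 2018a, Section 2).\footnote{References to the text of Lacker (2018a) are to the arXiv version.}
\end{description}

\section{One-sided Consistency}
Time consistency is the conjunction of the following two axioms.
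\begin{description}
\item[Acceptance Consistency.] $\rho(X)\le\rho\big(\rho(X\mid\G)\big)$ for all $X$ and all $\G$.
\item[Rejection Consistency.] $\rho(X)\ge\rho\big(\rho(X\mid\G)\big)$ for all $X$ and all $\G$.
\end{description}
Under the first axiom, capital that covers tomorrow's requirement also covers the final loss.
Under the second, capital that covers the final loss also covers tomorrow's requirement.

To state their counterparts for divergences, let $S$ and $T$ be Polish spaces, let $\mu,\nu\in\mathcal P(S)$, and let $M,N$ be Markov kernels from $S$ to $T$.
Write $\mu\otimes M$ for the law $\mu(dx)M_x(dy)$.
\begin{description}
\item[Superadditivity.] For all such $\mu,\nu,M,N$,
\[
\alpha(\nu\otimes N\mid\mu\otimes M)\ge\alpha(\nu\mid\mu)+\int\alpha(N_x\mid M_x)\,\nu(dx).
\]
\item[Subadditivity.] The reverse inequality holds for all such $\mu,\nu,M,N$.
\end{description}
Lacker (2018a) links these properties to consistency when $\alpha$ is {\it simplified}, meaning that continuous functions suffice in \eqref{alpha} for $S=[0,1]$.
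Without this condition, even the measurability of the integrand above was left open.
Proposition 5 in Appendix A shows that the condition is never needed.

Our last axiom is that of Dillenberger (2010), written for losses.
\begin{description}
\item[Negative Certainty Independence (NCI).] For all $p,r\in\Delta$, $x\in\R$, and $\lambda\in(0,1)$, if $\rho(p)\le x$, then $\rho\big(\lambda p+(1-\lambda)r\big)\le\rho\big(\lambda\delta(x)+(1-\lambda)r\big)$.
\end{description}
Thus, replacing a sure loss inside a mixture by a lottery that is no riskier cannot raise the risk of the mixture.
For simple lotteries, Dillenberger (2010) identifies NCI with a preference for one-shot resolution of uncertainty, and Miyagishima and Nakamura (2026, Proposition 5) identify it with a restricted form of dynamic consistency.

\section{Cautious Risk Measures}
A {\it loss function} is a strictly increasing convex function $\ell:\R\to\R$.
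Its certainty equivalent is $c(X,\ell)=\ell^{-1}(\E\ell(X))$.
We call $\rho$ a {\it cautious risk measure} if there is a nonempty set $\mathcal L$ of loss functions such that
\begin{align}
\rho(X)=\sup_{\ell\in\mathcal L}\ \sup_{t\in\R}\ \big\{c(X+t,\ell)-t\big\}\quad\text{for all }X.\label{cautious}
\end{align}
The evaluator is unsure about both the loss function and the background loss $t$, and charges for the worst combination.

\begin{description}
\item[Proposition 1.] For a risk measure $\rho$, the following are equivalent:
(i) $\rho$ satisfies Acceptance Consistency;
(ii) its divergence satisfies Superadditivity;
(iii) $\rho$ satisfies NCI;
(iv) $\rho$ is a cautious risk measure.
Moreover, \eqref{cautious} defines a risk measure for every nonempty set $\mathcal L$ of loss functions.
\end{description}
No side condition is placed on $\mathcal L$, so the proposition parametrizes the whole class.

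We sketch the main implication.
Define $p\preceq_*q$ by
\begin{align}
\rho\big(\lambda p+(1-\lambda)r\big)\le\rho\big(\lambda q+(1-\lambda)r\big)\quad\text{for all }r\in\Delta\text{ and }\lambda\in(0,1].\label{core}
\end{align}
This is the subrelation used by Miyagishima and Nakamura (2026), known as the expected utility core (Cerreia-Vioglio et al.\ 2015, 2017).
Under NCI it contains every comparison of the form $\rho(p)\le x$, so the acceptable lotteries form a convex set.
Because $\rho$ respects the convex order, any other lottery can be separated from this set by the expectation of a {\it convex} function $g$.
The function $\ell(x)=\sup\{\int g\,dp\mid p\preceq_*\delta(x)\}$ then turns this separation at one level into an inequality that holds at all levels.
The last device is the optimal return function of Dubins and Savage (1965).

\medskip\noindent
\textbf{Remark.}
For weakly continuous preferences on a compact interval, Cerreia-Vioglio et al.\ (2015) derive an envelope of certainty equivalents from NCI and relate risk aversion to the curvature of its members.
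That theorem does not apply here.
Cash additivity involves the whole real line, and risk measures such as the essential supremum are not weakly continuous even on a compact interval.
The construction above takes the place of their multi-utility argument.

\medskip
For $k\in[0,1]$, define
\[
e_k(X)=\min\big\{m\in\R\ \big|\ \E(X-m)^+\le k\,\E(X-m)^-\big\}.
\]
If $k>0$, this is the expectile at level $1/(1+k)$. The endpoints are $e_1(X)=\E X$ and $e_0(X)=\esssup X$.
A risk measure is {\it coherent} if $\rho(sX)=s\rho(X)$ for all $s>0$.

\begin{description}
\item[Proposition 2.] For a coherent risk measure $\rho$, the following are equivalent:
(i) $\rho$ satisfies Acceptance Consistency;
(ii) $\{p\in\Delta\mid\rho(p)\le0\}$ is convex;
(iii) $\rho=e_k$ for some $k\in[0,1]$.
\end{description}
The reason is that coherence allows losses to be scaled up without limit, and at large scales only the two asymptotic slopes of a convex function matter.

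Expectiles are certainty equivalents of Gul's (1991) disappointment averse preferences, which are known to satisfy NCI (see Cerreia-Vioglio et al.\ 2020). The content of Proposition 2 is the converse.
The familiar characterizations of expectiles among coherent risk measures use two-sided conditions that make the level sets of $\rho$ convex (Weber 2006; Bellini and Bignozzi 2015; Ziegel 2016; Delbaen et al.\ 2016).
Condition (ii) is only the acceptance half of Weber's hypothesis.
Without coherence, Acceptance Consistency does not give convex level sets (Appendix C).
It does give them if $\rho$ is also concave in mixtures, and in that case Embrechts et al.\ (2021, Theorem 6.1) show, under a continuity condition, that $\rho$ is entropic.

\section{Cautious Divergences}
Rejection Consistency cannot be handled by reversing the signs in \eqref{cautious}, because an infimum of certainty equivalents need not be convex.
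We therefore describe the divergence instead.
We call $\alpha$ a {\it cautious divergence} if there is a nonempty set $\mathcal F$ of continuous convex functions $f:[0,\infty)\to\R$ such that
\begin{align}
\alpha(\nu\mid\mu)=\sup_{f\in\mathcal F}\ \sup_{r>0}\ \frac1r\left\{\int f\Big(r\frac{d\nu}{d\mu}\Big)\,d\mu-f(r)\right\}\label{cautiousdiv}
\end{align}
when $\nu\ll\mu$, and $\alpha(\nu\mid\mu)=\infty$ otherwise.
The number $r$ is a likelihood ratio accumulated before the current observation. It plays the part of $t$ in \eqref{cautious}.

\begin{description}
\item[Proposition 3.] For a risk measure $\rho$ with divergence $\alpha$, the following are equivalent:
(i) $\rho$ satisfies Rejection Consistency;
(ii) $\alpha$ satisfies Subadditivity;
(iii) $\alpha$ is a cautious divergence.
Moreover, \eqref{cautiousdiv} defines the divergence of a risk measure for every nonempty set $\mathcal F$ of continuous convex functions.
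\end{description}
The proof parallels that of Proposition 1.
Subadditivity makes $\alpha$ convex in the law of the likelihood ratio.
We bound it from below by the expectation of a convex function, and then replace that function by its optimal return function.
Bloedel and Zhong (2025) study a related subadditivity property of information costs, and obtain a single convex potential under a differentiability condition.

For $f(s)=s\log s$, the expression in \eqref{cautiousdiv} does not depend on $r$ and equals relative entropy.
The next example is of a different kind.

\medskip\noindent
\textbf{Example 1.}
Let $f(s)=\gamma(s-1)^+$ with $\gamma>0$, and write $Z=d\nu/d\mu$.
The expression in \eqref{cautiousdiv} equals $\gamma\int(Z-1/r)^+d\mu$ for $r\le1$ and $\gamma\int(1/r-Z)^+d\mu$ for $r\ge1$.
It is largest at $r=1$.
Hence $\alpha$ is $\gamma$ times the total variation distance on absolutely continuous pairs.
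In (F3), it is optimal to move a unit of mass to the worst outcomes exactly when this raises the loss by more than $\gamma$. Therefore
\[
\rho(X)=\E\max\{X,\ \esssup X-\gamma\}.
\]
This divergence is not simplified, since $\alpha(\cdot\mid\mu)$ is not weakly lower semicontinuous when $\mu$ is Lebesgue measure. \qed

\medskip\noindent
\textbf{Remark.}
The only coherent risk measures satisfying Rejection Consistency are the mean and the essential supremum.
Indeed, the divergence of a coherent risk measure takes only the values $0$ and $\infty$.
If it vanishes only for $\nu=\mu$, then $\rho$ is the mean.
Otherwise, the equality case of Jensen's inequality makes each $f\in\mathcal F$ affine near every $r>0$.
Then $\alpha$ vanishes whenever $\nu\ll\mu$, and $\rho$ is the essential supremum.

\section{The Hellinger Chain Rule}
Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.
Let $P$ and $Q$ be laws of a sequence $(Y_1,\ldots,Y_n)$ with values in Polish spaces.
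Denote by $P_t$ and $Q_t$ their kernels for $Y_t$ given $Y_1,\ldots,Y_{t-1}$.
Consider the inequality
\begin{align}
H^2(P,Q)\le C\sum_{t=1}^n\E_P\big[H^2(P_t,Q_t)\big].\label{hell}
\end{align}
Jayram's (2009) argument, developed for communication complexity, gives \eqref{hell} with $C=\prod_{j\ge1}(1-2^{-j})^{-1}\approx3.463$.
Foster et al.\ (2024) state it with $C=7$, and Hu and Ghuge (2026) use a version with $C=4$ that they attribute to Wu.
It is a working tool in the analysis of bandit learning (see also Zhuo and Nagarajan 2026).

Let $z_0$ be the unique number in $(0,1)$ such that
\begin{align}
\int_0^{z_0}\frac{2z^2e^{-z^2/2}}{(1-z^2)^2}\,dz=1,\qquad\text{and let}\quad\kappa=1-z_0^2.\label{zzero}
\end{align}
Numerically, $z_0\approx0.8140$ and $1/\kappa\approx2.964$.

\begin{description}
\item[Proposition 4.] Inequality \eqref{hell} holds for all $n$ and all $P,Q$ if and only if $C\ge1/\kappa$. Every smaller constant fails for some pair of laws of binary sequences.
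\end{description}
Proposition 3 indicates where to look for a proof.
A subadditive divergence lying between $\kappa H^2$ and $H^2$ yields \eqref{hell} for absolutely continuous pairs, and any such divergence has the form \eqref{cautiousdiv}.
We therefore seek one function $f$.
Write $f(s)=sG(s^{-1/2})$ and $G(v)=h(v)+2\kappa(1-v)$.
The two bounds then ask that $h$ lie above zero and below a one-parameter family of parabolas that touch it.
Making the parabolas also touch zero leads to the equation $y'=zy+\kappa$, whose boundary conditions give \eqref{zzero}.
The points of contact describe a nearly extremal pair $P,Q$.
Appendix B verifies both claims directly, without absolute continuity.
Proving a sharp martingale inequality through a special function is the method of Burkholder (1984).

\section{Concluding Remarks}
Each half of time consistency leaves a large class of law-invariant convex risk measures, and each class has an explicit description.
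Acceptance Consistency corresponds to caution about the loss function and the background wealth.
Rejection Consistency corresponds to caution about the $f$-divergence and the evidence already collected.
Under coherence, the first class consists of the expectiles and the essential supremum, while the second has only two members.

We have considered bounded losses only.
Also, the constant in Proposition 4 is optimal among constants that do not depend on $n$; we have not determined the best constant for a fixed horizon.

\begin{appendices}

\section{Consistency and Chain Rules}
This appendix proves the duality announced in Section 3.
Let $D$ be the set of laws on $[0,\infty)$ with mean one.
For laws $p,q$ on $\R$, one with bounded support and the other with finite mean, put
\[
\langle p,q\rangle=\int_0^1F_p^{-1}(u)F_q^{-1}(u)\,du,
\]
where $F_p^{-1}$ is the quantile function of $p$.
By the Hardy--Littlewood inequality, $\E[XY]\le\langle\law X,\law Y\rangle$.

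\begin{description}
\item[Lemma 1.] Let $\rho$ be a risk measure with divergence $\alpha$.

(a) Every Polish space $S$ has a countable set of simple Borel functions that suffices in \eqref{alpha} whenever $\nu\ll\mu$. The function $\alpha$ is Borel on $\mathcal P(S)\times\mathcal P(S)$.

(b) If $\nu\ll\mu$, then $\alpha(\nu\mid\mu)$ depends only on the law $\pi\in D$ of $d\nu/d\mu$ under $\mu$. We denote it by $a(\pi)$.

(c) Every density $Z$ on $\Omega$ is the $L^1$-limit of simple densities $Z_k$ with $a(\law Z_k)\le a(\law Z)$.

(d) For $\pi\in D$ and $p\in\Delta$, we have $\langle\pi,p\rangle\le a(\pi)+\rho(p)$. Moreover,
\[
a(\pi)=\sup_{p\in\Delta\text{ simple}}\{\langle\pi,p\rangle-\rho(p)\},\qquad
\rho(p)=\sup_{\pi\in D\text{ simple}}\{\langle\pi,p\rangle-a(\pi)\}.
\]
\end{description}
\textbf{Proof.}
Every $\mu\in\mathcal P(S)$ is the law of a random element on $\Omega$, so (F1) and (F2) hold for $\rho_\mu$.

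(a) Take increasing finite algebras $\mathcal B_k$ whose union $\mathcal B$ generates the Borel sets.
For bounded $\varphi$, let $\varphi_k=\E_\mu[\varphi\mid\mathcal B_k]$.
Then $\rho_\mu(\varphi_k)\le\rho_\mu(\varphi)$ by (F2).
Also $\varphi_k\to\varphi$ boundedly and $\mu$-almost surely, hence $\nu$-almost surely.
Since $\rho_\mu$ is $1$-Lipschitz in the supremum norm, it suffices in \eqref{alpha} to use rational-valued functions that are measurable for some $\mathcal B_k$.
For each of them, the expression in \eqref{alpha} is Borel in $(\nu,\mu)$ by (F1).
Finally, $\alpha=\infty$ outside the Borel set
\[
\{\nu\ll\mu\}=\bigcap_{i\ge1}\ \bigcup_{j\ge1}\ \bigcap_{B\in\mathcal B}\{\mu(B)\ge1/j\ \text{ or }\ \nu(B)\le1/i\}.
\]

(b) Let $Z=d\nu/d\mu$.
Replacing $\varphi$ by $\E_\mu[\varphi\mid Z]$ preserves $\int\varphi\,d\nu$ and does not raise $\rho_\mu(\varphi)$.
Hence $\alpha(\nu\mid\mu)=\sup_\psi\{\int s\psi(s)\,\pi(ds)-\rho(\pi\circ\psi^{-1})\}$, where $\psi$ is bounded and Borel.

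(c) Let $Z_k=\E[Z\mid\mathcal B_k]$, with $S=\Omega$. Then $Z_k\to Z$ in $L^1$.
For every $X$, (F2) gives
\[
\E[Z_kX]-\rho(X)\le\E\big[Z\,\E[X\mid\mathcal B_k]\big]-\rho\big(\E[X\mid\mathcal B_k]\big)\le a(\law Z).
\]

(d) For the inequality, use the density $F_\pi^{-1}$ and the function $F_p^{-1}$ on $\Omega$ in \eqref{alpha}.
Given this inequality and that of Hardy and Littlewood, the first formula follows from (a), and the second from (F3) and (c). \qed

\begin{description}
\item[Proposition 5.] A risk measure satisfies Acceptance Consistency if and only if its divergence satisfies Superadditivity. It satisfies Rejection Consistency if and only if its divergence satisfies Subadditivity.
\end{description}
\textbf{Proof.}
Fix $\mu$ and $M$, and let $\bar\mu=\mu\otimes M$.
For bounded Borel $\varphi$ on $S\times T$, define
\[
\widehat\varphi(x)=\rho_{M_x}\big(\varphi(x,\cdot)\big),\qquad R(\varphi)=\rho_\mu(\widehat\varphi).
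\]
The function $\widehat\varphi$ is Borel by (F1).
The functional $R$ is well defined on $L^\infty(\bar\mu)$, and it is monotone, convex, and cash additive.
It also has the Fatou property.
Indeed, if $\varphi_k\to\varphi$ boundedly and $\bar\mu$-almost surely, then $\widehat\varphi\le\liminf_k\widehat\varphi_k$ holds $\mu$-almost surely. A second use of (F1) gives
\[
R(\varphi)\le\liminf_k\rho_\mu\Big(\inf_{j\ge k}\widehat\varphi_j\Big)\le\liminf_kR(\varphi_k).
\]

The pairs $\big(\rho_{\bar\mu}(\varphi),R(\varphi)\big)$ that arise in this way are exactly the pairs $\big(\rho(X),\rho(\rho(X\mid\G))\big)$.
In one direction, take $(U,V)$ with law $\bar\mu$, $X=\varphi(U,V)$, and $\G=\sigma(U)$.
In the other, let $T$ be a compact interval containing the values of $X$, and let $S=\mathcal P(T)$. Take for $\mu$ the distribution of the conditional law of $X$ given $\G$, and put $M_p=p$ and $\varphi(p,y)=y$.
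Thus Acceptance Consistency says that $\rho_{\bar\mu}\le R$ always holds, and Rejection Consistency says that $\rho_{\bar\mu}\ge R$ always holds.

By (F3), each of these inequalities is equivalent to the reverse inequality between the conjugates.
It therefore suffices to prove that, for $\bar\nu=\nu\otimes N$,
\begin{align}
\sup_\varphi\left\{\int\varphi\,d\bar\nu-R(\varphi)\right\}=\alpha(\nu\mid\mu)+\int\alpha(N_x\mid M_x)\,\nu(dx).\label{conj}
\end{align}
The inequality ``$\le$'' follows from
\[
\int\varphi\,d\bar\nu-R(\varphi)=\left\{\int\widehat\varphi\,d\nu-\rho_\mu(\widehat\varphi)\right\}+\int\left\{\int\varphi(x,\cdot)\,dN_x-\widehat\varphi(x)\right\}\nu(dx).
\]
If $\bar\nu$ charges a $\bar\mu$-null set, multiples of its indicator make the left side of \eqref{conj} infinite, and equality holds.

Suppose then that $\bar\nu\ll\bar\mu$, so that $N_x\ll M_x$ for $\nu$-almost every $x$.
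List the functions that Lemma 1(a) provides for $T$ as $\chi_1=0,\chi_2,\ldots$, and put $b_j(x)=\int\chi_j\,dN_x-\rho_{M_x}(\chi_j)$.
Fix $m$, and let $j(x)$ be the first index that maximizes $b_j(x)$ over $j\le m$.
For bounded Borel $\psi$ on $S$, the bounded Borel function
\[
\varphi(x,y)=\psi(x)+\chi_{j(x)}(y)-\rho_{M_x}(\chi_{j(x)})
\]
satisfies $\widehat\varphi=\psi$.
The left side of \eqref{conj} is therefore at least
\[
\int\psi\,d\nu-\rho_\mu(\psi)+\int\max_{j\le m}b_j\,d\nu.
\]
Take the supremum over $\psi$, and let $m\to\infty$.
Monotone convergence and Lemma 1(a) give ``$\ge$'' in \eqref{conj}. \qed

\section{Proofs}
Propositions 1--3 share the following separation lemma.
It is the step at which the convex order passes to each linear member of an envelope.

\begin{description}
\item[Lemma 2.] Let $w$ be a simple law on $\R$, and let $\mathcal C$ be a nonempty convex set of laws with finite mean.
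Let $b:\mathcal C\to\R$ be convex, with $\langle w,p\rangle\le b(p)$ for all $p\in\mathcal C$.
Then there is a convex Lipschitz function $g:\R\to\R$ such that
\[
\langle w,p\rangle\le\int g\,dp\ \text{ for all $p$ with finite mean},\qquad\int g\,dp\le b(p)\ \text{ for all }p\in\mathcal C.
\]
If $w$ is carried by $[0,\infty)$, then $g$ can be taken nondecreasing.
\end{description}
\textbf{Proof.}
Write $F_w^{-1}=\beta_0+\sum_{j=1}^k\beta_j\mathbf 1_{(u_j,1)}$ almost everywhere, where $\beta_j>0$ and $u_j\in(0,1)$ for $j\ge1$.
If $k=0$, take $g(x)=\beta_0x$.
Otherwise, for $s\in\R^k$, let
\[
g_s(x)=\beta_0x+\sum_{j=1}^k\beta_j\big[(1-u_j)s_j+(x-s_j)^+\big].
\]
Each $g_s$ is convex and Lipschitz, and it is nondecreasing if $\beta_0\ge0$.
The formula $\int_u^1F_p^{-1}=\min_{m\in\R}\{(1-u)m+\int(x-m)^+dp\}$ of Rockafellar and Uryasev (2002) gives
\[
\langle w,p\rangle=\min_s\int g_s\,dp.
\]
For $p\in\mathcal C$, the function $\Gamma_p(s)=\int g_s\,dp-b(p)$ is convex and continuous, and it tends to infinity as $|s|\to\infty$.
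We need a common point of the compact sets $\{\Gamma_p\le0\}$, so it is enough to show that finitely many of them always intersect.

Suppose that this fails for $p_1,\ldots,p_m$. Then $\eta=\min_s\max_i\Gamma_{p_i}(s)>0$.
The convex set of vectors in $\R^m$ that dominate $(\Gamma_{p_i}(s))_i$ for some $s$ is disjoint from $(-\infty,\eta)^m$.
Separating the two sets gives a probability vector $\theta$ with $\sum_i\theta_i\Gamma_{p_i}(s)\ge\eta$ for all $s$.
For $\bar p=\sum_i\theta_ip_i$, minimizing over $s$ yields $\langle w,\bar p\rangle\ge\sum_i\theta_ib(p_i)+\eta>b(\bar p)$, a contradiction. \qed

\bigskip\noindent
\textbf{Proof of Proposition 1.}
Statements (i) and (ii) are equivalent by Proposition 5.

Let $\rho$ be defined by \eqref{cautious}.
It is finite, monotone, law invariant, and cash additive, and $\rho(0)=0$.
Furthermore,
\begin{align}
\rho(X)\le0\quad\Longleftrightarrow\quad\E\ell(X+t)\le\ell(t)\ \text{ for all }\ell\in\mathcal L\text{ and }t\in\R.\label{accept}
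\end{align}
The set of such $X$ is convex. Together with cash additivity, this makes $\rho$ convex.
For all $\ell\in\mathcal L$ and $t\in\R$, we have $\E[\ell(X+t)\mid\G]\le\ell\big(\rho(X\mid\G)+t\big)$.
Taking expectations gives
\[
c(X+t,\ell)-t\le c\big(\rho(X\mid\G)+t,\ell\big)-t\le\rho\big(\rho(X\mid\G)\big).
\]
Thus (iv) implies (i).

Assume (i), and let $\rho(p)\le x$.
Take an event $B$ of probability $\lambda$ and variables $Y,W$ with laws $p,r$, all independent.
Let $X=Y$ on $B$ and $X=W$ off $B$, and let $\G=\sigma(B,W)$.
Then $\rho(X\mid\G)$ equals $\rho(p)$ on $B$ and $W$ off $B$.
Acceptance Consistency and monotonicity give (iii).

Finally, assume (iii).
The relation $\preceq_*$ in \eqref{core} is transitive, and it is preserved when both sides are mixed with a common lottery.
Replacing one component at a time, we obtain
\begin{align}
p_i\preceq_*q_i\ \text{ for all }i\quad\Longrightarrow\quad\sum_i\theta_ip_i\preceq_*\sum_i\theta_iq_i\label{mix}
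\end{align}
for every finite probability vector $\theta$.
By NCI, $p\preceq_*\delta(x)$ if and only if $\rho(p)\le x$.
In particular, $\mathcal A=\{p\in\Delta\mid\rho(p)\le0\}$ is convex.

Fix $p_0\in\Delta\setminus\mathcal A$.
By Lemma 1(d), some simple $\pi\in D$ satisfies $\langle\pi,p_0\rangle>a(\pi)$, while $\langle\pi,p\rangle\le a(\pi)$ for all $p\in\mathcal A$.
Apply Lemma 2 with $w=\pi$, $\mathcal C=\mathcal A$, and $b$ equal to the constant $a(\pi)$.
It gives a nondecreasing convex Lipschitz function $g$ with
\begin{align}
\sup_{p\in\mathcal A}\int g\,dp<\int g\,dp_0.\label{sep}
\end{align}
This step used NCI only through the convexity of $\mathcal A$.

Define
\[
\ell_0(x)=\sup\left\{\int g\,dp\ \middle|\ p\preceq_*\delta(x)\right\}=\sup_{p\in\mathcal A}\int g(x+y)\,p(dy),
\]
where the equality follows from cash additivity.
By \eqref{sep}, $\ell_0(0)$ is finite.
The second expression then shows that $\ell_0$ is finite, nondecreasing, convex, and Lipschitz.
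Since $\delta(0)\in\mathcal A$, we have $\ell_0\ge g$, and hence $\int\ell_0\,dp_0>\ell_0(0)$.

We claim that
\begin{align}
\int\ell_0\,dp\le\ell_0\big(\rho(p)\big)\quad\text{for all }p\in\Delta.\label{super}
\end{align}
Let $p=\sum_i\theta_i\delta(x_i)$ be simple, and take any $p_i\preceq_*\delta(x_i)$.
By \eqref{mix}, $\sum_i\theta_ip_i\preceq_*p\preceq_*\delta(\rho(p))$.
Therefore $\sum_i\theta_i\int g\,dp_i\le\ell_0(\rho(p))$.
Taking the supremum over each $p_i$ proves \eqref{super} for simple $p$.
The general case follows by approximating a bounded random variable uniformly by simple ones.

Let $\mathcal L$ be the set of all loss functions $\ell$ with $c(\cdot,\ell)\le\rho$.
By (F2) and \eqref{super}, it contains $\ell(x)=\ell_0(x)+\varepsilon x$ for every $\varepsilon>0$.
For small $\varepsilon$, this function satisfies $\int\ell\,dp_0>\ell(0)$.
By cash additivity, the right side of \eqref{cautious} is at most $\rho(X)$.
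If $m<\rho(X)$, apply the construction to $p_0=\law(X-m)$.
It gives $\ell\in\mathcal L$ with $c(X-m,\ell)+m>m$.
Hence \eqref{cautious} holds. \qed

\bigskip\noindent
\textbf{Proof of Proposition 2.}
The preceding proof shows that (i) implies (ii).

Assume (ii).
Let $k$ be the smallest number in $[0,1]$ such that $\int(x^+-kx^-)\,dp\le0$ for all $p\in\mathcal A$.
It exists because the set of such numbers is closed and contains $1$ by (F2).
Thus $\rho(p)\le0$ implies $e_k(p)\le0$.

Now let $\rho(p_0)>0$, and take $g$ as in \eqref{sep}.
Let $\sigma_-$ and $\sigma_+$ be its limiting slopes at $-\infty$ and $+\infty$.
Then $0\le\sigma_-\le\sigma_+<\infty$, and $\sigma_+>0$ because $g$ is not constant.
For $p\in\mathcal A$, coherence and \eqref{sep} show that $\int g(sx)\,p(dx)$ is bounded above over $s>0$.
Dividing by $s$ and letting $s\to\infty$ gives $\int(\sigma_+x^+-\sigma_-x^-)\,dp\le0$.
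Hence $k\le\sigma_-/\sigma_+$.
Since $\delta(0)\in\mathcal A$, we obtain
\[
\sigma_+\int(x^+-kx^-)\,dp_0\ge\int(\sigma_+x^+-\sigma_-x^-)\,dp_0\ge\int g\,dp_0-g(0)>0.
\]
Thus $e_k(p_0)>0$.
Two cash-additive functionals with the same acceptable losses coincide, so $\rho=e_k$.

Assume (iii).
If $k>0$, the loss function $\ell(x)=x^+-kx^-$ satisfies $\ell(x+t)\le\ell(x)+\ell(t)$, with equality at $t=0$.
For $\mathcal L=\{\ell\}$, condition \eqref{accept} therefore reduces to $\E\ell(X)\le0$, and \eqref{cautious} gives $e_k$.
If $k=0$, take for $\mathcal L$ the functions $e^{\gamma x}$ with $\gamma>0$.
In both cases Proposition 1 gives (i). \qed

\bigskip\noindent
\textbf{Proof of Proposition 3.}
Statements (i) and (ii) are equivalent by Proposition 5.

Let $\alpha$ be a cautious divergence.
For fixed $f$ and $r$, the expression in \eqref{cautiousdiv} is the $f$-divergence of the continuous convex function $s\mapsto(f(rs)-f(r))/r$, which vanishes at $1$.
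It has the properties in (F4), and these are preserved by suprema.
Hence $\alpha$ is the divergence of a risk measure.

To prove Subadditivity, we may assume that its right side is finite.
Then $\nu\ll\mu$, and $N_x\ll M_x$ for $\nu$-almost every $x$.
The density of $\nu\otimes N$ with respect to $\mu\otimes M$ is $Z(x)W(x,y)$, where $Z=d\nu/d\mu$ and $W(x,\cdot)=dN_x/dM_x$ for $\nu$-almost every $x$.
Apply \eqref{cautiousdiv} with $rZ(x)$ in place of $r$ where $Z(x)>0$. For $\mu$-almost every $x$, with $0\cdot\infty=0$, we get
\[
\int f\big(rZ(x)W(x,y)\big)M_x(dy)\le f\big(rZ(x)\big)+rZ(x)\,\alpha(N_x\mid M_x).
\]
Integrate with respect to $\mu$, subtract $f(r)$, divide by $r$, and take the supremum over $f$ and $r$.
This shows that (iii) implies (ii).

Now assume (ii), and let $\mathcal C=\{\pi\in D\mid a(\pi)<\infty\}$.
Take a simple $\pi=\sum_{i=1}^k\theta_i\delta(s_i)\in\mathcal C$, where the $s_i$ need not be distinct, and take $\pi_1,\ldots,\pi_k\in\mathcal C$.
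Let $\bar\pi$ be the law obtained by drawing $i$ with probability $\theta_i$ and multiplying a draw from $\pi_i$ by $s_i$.
Apply Subadditivity with $\mu(\{i\})=\theta_i$, $\nu(\{i\})=\theta_is_i$, $M_i=\pi_i$, and $N_i(ds)=s\,\pi_i(ds)$. It gives
\begin{align}
a(\bar\pi)\le a(\pi)+\sum_i\theta_is_i\,a(\pi_i).\label{compose}
\end{align}
Taking all $s_i=1$ shows that $\mathcal C$ and $a$ are convex.

Fix $\pi_0\in D$ and a real number $m<a(\pi_0)$.
By Lemma 1(d), some simple $p$ satisfies $\langle p,\pi_0\rangle-\rho(p)>m$.
Apply Lemma 2 with $w=p$ and $b=a+\rho(p)$, and subtract $\rho(p)$ from the resulting function.
We obtain a convex function $g$, with some Lipschitz constant $K$, such that
\[
\int g\,d\pi_0>m,\qquad\int g\,d\pi\le a(\pi)\ \text{ for all }\pi\in\mathcal C.
\]
For $r\ge0$, define
\[
f(r)=\sup_{\pi\in\mathcal C}\left\{\int g(rs)\,\pi(ds)-r\,a(\pi)\right\}.
\]
This function is convex, and $f(1)\le0$.
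Taking $\pi=\delta(1)$ gives $f\ge g$. Since $a\ge0$, we also have $f(r)\le g(0)+Kr$.
Hence $|f(r)-f(0)|\le Kr$, which together with convexity makes $f$ Lipschitz.
Moreover, $\int f\,d\pi_0-f(1)>m$.

We claim that
\begin{align}
\int f(rs)\,\pi(ds)-f(r)\le r\,a(\pi)\quad\text{for all }r>0\text{ and }\pi\in D.\label{superdiv}
\end{align}
We may assume that $\pi\in\mathcal C$.
If $\pi$ is simple, \eqref{compose} gives
\[
\sum_i\theta_i\left\{\int g(rs_is)\,\pi_i(ds)-rs_i\,a(\pi_i)\right\}-r\,a(\pi)\le\int g(rs)\,\bar\pi(ds)-r\,a(\bar\pi)\le f(r).
\]
Taking the supremum over each $\pi_i$ proves \eqref{superdiv} for simple $\pi$.
The general case follows from Lemma 1(c), because $f$ is Lipschitz.

Let $\mathcal F$ be the set of all convex Lipschitz functions that satisfy \eqref{superdiv}.
When the likelihood ratio has law $\pi_0$, the right side of \eqref{cautiousdiv} is at most $a(\pi_0)$ and exceeds every $m<a(\pi_0)$.
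This proves (iii). \qed

\bigskip\noindent
\textbf{Proof of Proposition 4.}
We begin by constructing the special function.
The integrand in \eqref{zzero} is the derivative of $ze^{-z^2/2}/(1-z^2)-\int_0^ze^{-s^2/2}ds$.
Therefore the function
\[
y(z)=\kappa\,e^{z^2/2}\left(1+\int_0^ze^{-s^2/2}\,ds\right),\qquad0\le z\le z_0,
\]
satisfies $y(z_0)=z_0$.
It also satisfies $y'=zy+\kappa$.
Consequently $y(0)=y'(0)=\kappa$, $y'(z_0)=1$, and $y''=y+zy'>0$.
Comparing $y$ with its tangent at $z_0$ gives $y(z)\ge z$.

For $u\in[1,1/\kappa]$, let $z(u)$ be the solution of $y'(z)=1/u$.
For $u>0$, define a quadratic polynomial in $v$ by
\[
q_u(v)=\begin{cases}
(1-\kappa u)(v/u-1)^2,&0<u\le1,\\[0.3em]
\big(y(z(u))\,v-z(u)\big)^2,&1\le u\le1/\kappa,\\[0.3em]
(v/u-1)^2+2\kappa v-1,&u\ge1/\kappa.
\end{cases}
\]
The formulas agree at $u=1$ and at $u=1/\kappa$, so the coefficients are continuous in $u$.
In every case the coefficient $A_u$ of $v^2$ is positive, and the coefficient of $v$ is $2\kappa-2/u$.
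In the middle case, the latter follows from $zy=y'-\kappa$.

Put $h(0)=0$ and $h(u)=q_u(u)$ for $u>0$.
Then $h$ is continuous and nonnegative. It vanishes on $[0,1]$ and equals $2\kappa u-1$ for $u\ge1/\kappa$.

\begin{description}
\item[Lemma 3.] $h(v)\le q_u(v)$ for all $u>0$ and $v\ge0$.
\end{description}
\textbf{Proof.}
First let $1\le u\le1/\kappa$. The claim is clear for $v\le1$.
For $v\ge1$, the function $z\mapsto y(z)v-z$ is convex and nonnegative on $[0,z_0]$.
If $v\le1/\kappa$, its minimum is at $z(v)$, so $q_u(v)\ge q_v(v)$.
If $v\ge1/\kappa$, its minimum is at $0$, so $q_u(v)\ge\kappa^2v^2\ge2\kappa v-1$.

Next let $u\le1$. The claim is clear for $v\le1$. For $v\ge1$, we have $q_u(v)\ge q_1(v)\ge h(v)$.

Finally let $u\ge1/\kappa$. The claim is clear for $v\ge1/\kappa$.
For $v\le1/\kappa$, we have $1-v/u\ge1-\kappa v\ge0$, and hence $q_u(v)\ge q_{1/\kappa}(v)\ge h(v)$. \qed

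\medskip
Let $G(v)=h(v)+2\kappa(1-v)$. This function is bounded, and $G(1)=0$.
From the coefficients of $q_u$, for all $u>0$ and $R\ge0$,
\begin{align}
G(uR)-G(u)=2(1-R)+A_uu^2(R^2-1)-\big[q_u(uR)-h(uR)\big].\label{step}
\end{align}

We now prove the ``if'' part. All expectations are under $P$.
Let $R_t^2$ be a jointly measurable density of the $P_t$-absolutely continuous part of $Q_t$, evaluated at $(Y_1,\ldots,Y_t)$, with $R_t\ge0$.
Put $V_0=1$ and $V_t=R_1\cdots R_t$.
Write $\E_{t-1}$ for expectation given $Y_1,\ldots,Y_{t-1}$.
Taking densities with respect to the kernels $(P_t+Q_t)/2$ shows that
\[
\E_{t-1}R_t^2\le1,\qquad H^2(P_t,Q_t)=2(1-\E_{t-1}R_t),\qquad H^2(P,Q)=2(1-\E V_n).
\]
By \eqref{step} and Lemma 3, $\E_{t-1}G(V_t)-G(V_{t-1})\le H^2(P_t,Q_t)$ when $V_{t-1}>0$.
When $V_{t-1}=0$, the left side is zero and the inequality still holds.
Summing over $t$ and using $h\ge0$, we obtain
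\[
\kappa H^2(P,Q)\le\E G(V_n)\le\sum_{t=1}^n\E H^2(P_t,Q_t).
\]

We turn to the ``only if'' part.
Define $w(u)=z(u)/y(z(u))$ for $1\le u\le1/\kappa$, and $w(u)=0$ for $u\ge1/\kappa$.
Then $w(u)\in[0,1]$ and $q_u(w(u))=h(w(u))=0$.

Take $\varepsilon\in(0,1)$ so small that $K=\varepsilon^{-2}\ge\max\{3,1/\kappa\}$.
Take a grid $\sqrt{1+\varepsilon}=u_1<\cdots<u_n=K$.
We define binary kernels as follows.
Let $P_1$ be uniform, and let $Q_1$ have probabilities $(1\pm\varepsilon)/2$, so that $V_1=\sqrt{1\pm\varepsilon}$.
For $1\le t<n$, if $V_t=u_t$, let $P_{t+1}$ and $Q_{t+1}$ give the first outcome the respective probabilities
\[
\theta_t=\frac{u_t^2-w(u_t)^2}{u_{t+1}^2-w(u_t)^2}\qquad\text{and}\qquad\theta_t\frac{u_{t+1}^2}{u_t^2}.
\]
The second outcome then has $Q_{t+1}$-probability $(1-\theta_t)w(u_t)^2/u_t^2$. Thus $V_{t+1}$ equals $u_{t+1}$ or $w(u_t)$.
After every other history, let $P_{t+1}=Q_{t+1}$ be uniform, so that $V_{t+1}=V_t\le1$.

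In this construction, $V_t^2$ is a $P$-martingale and $V_n\in[0,1]\cup\{K\}$.
Since $\E_{t-1}R_t^2=1$, identity \eqref{step} gives
\begin{align}
\sum_{t=1}^n\E H^2(P_t,Q_t)=\kappa H^2(P,Q)+\E h(V_n)+\sum_{t=1}^n\E\Big[\big(q_{V_{t-1}}(V_t)-h(V_t)\big)\mathbf 1_{\{V_{t-1}>0\}}\Big].\label{slack}
\end{align}
We bound the last two terms.
Since $\E V_n^2=1$, we have $\E h(V_n)\le h(K)/K^2\le2\varepsilon^2$.
The summand with $t=1$ is at most $\E(V_1-1)^2\le\varepsilon^2$.
At later dates, only the moves from $u_t$ to $u_{t+1}$ contribute.
Their total is at most $\sum_{t<n}d_t(u_{t+1})$, where $d_t=q_{u_t}-q_{u_{t+1}}$.
Lemma 3 gives $d_t(u_t)\le0$, and hence
\[
\sum_{t<n}d_t(u_{t+1})\le K\max_{t<n}\ \max_{1\le v\le K}|d_t'(v)|.
\]
The coefficients of $q_u$ are uniformly continuous in $u\in[1,K]$.
We may therefore choose the grid so fine that this bound is at most $\varepsilon^2$.
The last two terms in \eqref{slack} then add up to at most $4\varepsilon^2$.

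On the other hand, Jensen's inequality gives
\[
(K^2-1)P(V_n=K)=\E(V_n^2-1)^+\ge\E(V_1^2-1)^+=\varepsilon/2.
\]
It follows that
\[
H^2(P,Q)=\E(V_n-1)^2\ge\frac{K-1}{K+1}\cdot\frac\varepsilon2\ge\frac\varepsilon4.
\]
Hence $\sum_t\E H^2(P_t,Q_t)\le(\kappa+16\varepsilon)H^2(P,Q)$, with $H^2(P,Q)>0$.
Letting $\varepsilon\downarrow0$ shows that \eqref{hell} requires $C\ge1/\kappa$. \qed

\section{Independence of the Axioms}

\noindent
\textbf{Acceptance Consistency without Rejection Consistency.}
For $0<k<1$, the expectile $e_k$ satisfies the first axiom by Proposition 2. It violates the second by the Remark in Section 5.

\medskip\noindent
\textbf{Rejection Consistency without Acceptance Consistency.}
Take Example 1 with $\gamma=1$.
Let $X$ and $Y$ be independent and uniform on $\{0,1\}$.
Then $\rho(X+Y)=5/4$, whereas $\rho\big(\rho(X+Y\mid\sigma(X))\big)=1$.

\medskip\noindent
\textbf{Coherence and Acceptance Consistency.}
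The entropic risk measure $\log\E e^X$ satisfies Acceptance Consistency and is not coherent.
The expected shortfall $\rho(p)=2\int_{1/2}^1F_p^{-1}$ is coherent and violates NCI.
Indeed, $p=\frac14\delta(2)+\frac34\delta(-2)$ has $\rho(p)=0$, but $\rho\big(\frac12p+\frac12\delta(0)\big)=\frac12$.

\medskip\noindent
\textbf{Acceptance Consistency without convex level sets.}
For $0<k<1$, the risk measure $\rho(X)=\max\{e_k(X),\log\E e^X\}$ is cautious.
Take a nonconstant $X$ with $e_k(X)=0$, so that $\E X<0<\esssup X$.
Choose $s,s'>0$ with $\E e^{sX}<1<\E e^{s'X}$.
Let $p=\law(sX)$ and $q=\law(s'X-\log\E e^{s'X})$.
Then $\rho(p)=\rho(q)=0$.
Under $\frac12p+\frac12q$, both $x^+-kx^-$ and $e^x-1$ have negative expectation. Hence $\rho\big(\frac12p+\frac12q\big)<0$.

\end{appendices}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Beiglb\"ock, M., S. M. Pesenti, and M. Sylvestre (2026). Adapted law invariance and time-consistent dynamic risk measures. arXiv:2607.04392.

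Bellini, F., and V. Bignozzi (2015). On elicitable risk measures. {\it Quantitative Finance} 15.

Bloedel, A. W., and W. Zhong (2025). The cost of optimally acquired information. arXiv:2511.05466.

Burkholder, D. L. (1984). Boundary value problems and sharp inequalities for martingale transforms. {\it Annals of Probability} 12.

Cerreia-Vioglio, S., D. Dillenberger, and P. Ortoleva (2015). Cautious expected utility and the certainty effect. {\it Econometrica} 83.

Cerreia-Vioglio, S., D. Dillenberger, and P. Ortoleva (2020). An explicit representation for disappointment aversion and other betweenness preferences. {\it Theoretical Economics} 15.

Cerreia-Vioglio, S., F. Maccheroni, and M. Marinacci (2017). Stochastic dominance analysis without the independence axiom. {\it Management Science} 63.

Delbaen, F., F. Bellini, V. Bignozzi, and J. F. Ziegel (2016). Risk measures with the CxLS property. {\it Finance and Stochastics} 20.

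Dillenberger, D. (2010). Preferences for one-shot resolution of uncertainty and Allais-type behavior. {\it Econometrica} 78.

Dubins, L. E., and L. J. Savage (1965). {\it How to Gamble If You Must}. McGraw-Hill.

Embrechts, P., T. Mao, Q. Wang, and R. Wang (2021). Bayes risk, elicitability, and the Expected Shortfall. {\it Mathematical Finance} 31.

F\"ollmer, H., and A. Schied (2011). {\it Stochastic Finance}, third edition. De Gruyter.

Foster, D. J., Y. Han, J. Qian, and A. Rakhlin (2024). Online estimation via offline estimation: an information-theoretic framework. {\it Advances in Neural Information Processing Systems} 37.

Gul, F. (1991). A theory of disappointment aversion. {\it Econometrica} 59.

Hu, T., and R. Ghuge (2026). Near-optimal regret bounds for monotone stochastic optimization under semi-bandit feedback. arXiv:2610.17320.

Jayram, T. S. (2009). Hellinger strikes back: a note on the multi-party information complexity of AND. {\it Proceedings of APPROX--RANDOM 2009}.

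Jouini, E., W. Schachermayer, and N. Touzi (2006). Law invariant risk measures have the Fatou property. {\it Advances in Mathematical Economics} 9.

Kupper, M., and W. Schachermayer (2009). Representation results for law invariant time consistent functions. {\it Mathematics and Financial Economics} 2.

Lacker, D. (2018a). Law invariant risk measures and information divergences. {\it Dependence Modeling} 6. arXiv:1510.07030.

Lacker, D. (2018b). Liquidity, risk measures, and concentration of measure. {\it Mathematics of Operations Research} 43. arXiv:1510.07033.

Lacker, D. (2020). A non-exponential extension of Sanov's theorem via convex duality. {\it Advances in Applied Probability} 52. arXiv:1609.04744.

Miyagishima, K., and K. Nakamura (2026). Cautious and fair social evaluation under risk. arXiv preprint, September 2026.

Rockafellar, R. T., and S. Uryasev (2002). Conditional value-at-risk for general loss distributions. {\it Journal of Banking and Finance} 26.

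Weber, S. (2006). Distribution-invariant risk measures, information, and dynamic consistency. {\it Mathematical Finance} 16.

Zhuo, Z., and V. Nagarajan (2026). Near-optimal regret for semi-bandit learning of monotone stochastic problems. arXiv:2610.24446.

Ziegel, J. F. (2016). Coherence and elicitability. {\it Mathematical Finance} 26.

\endgroup

\end{document}
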